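\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\usepackage[parfill]{parskip}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{maincorollary}{Corollary}

\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}\newcommand{\C}{\mathbb C}
\newcommand{\VV}{\mathbb V}\newcommand{\HH}{\mathcal H}\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}\newcommand{\TT}{\mathcal T}\newcommand{\EE}{\mathcal E}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Spin}{Spin}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PU}{PU}\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\tr}{tr}
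\DeclareMathOperator{\Bun}{Bun}\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Ad}{Ad}

\title{The monodromy groups of abelianizable Hitchin connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute, in every genus $g\geq2$, the order and the composition factors of the monodromy group of the $\SL_2$ Hitchin connection at level four, which was known to be finite. We do the same for $\Spin_N$ at level two with $N$ odd, and for $\SL_3$ at level three. For even $N$ we obtain the answer up to a normal $2$-subgroup. To this end we extend the abelianization theorem of Baier, Bolognesi, Martens and Pauly to all these cases, and find the relative phases with which Dehn twists act on the abelian summands.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the finite quotients of mapping class groups that come from non-abelian theta functions.

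Over the moduli stack $\mathcal M_g$ of smooth complex curves of genus $g\geq2$, the Verlinde bundle $\VV(H,k)$ of a simply connected group $H$ at level $k$ carries Hitchin's flat projective connection \cite{Hit}. We will use it in its conformal field theory form \cite{TUY,Las}. Its abelian counterpart, the Mumford--Welters connection \cite{Wel}, has finite monodromy. Funar and Masbaum showed that this usually fails for the Hitchin connection \cite{Fun,Mas}.

Baier, Bolognesi, Martens and Pauly \cite{BBMP} explained one of the exceptions. They showed that $\VV(\SL_2,4)$ is flatly isomorphic to a sum of bundles of even level three theta functions on the Jacobian and on the Prym varieties of all \'etale double covers, and deduced that its monodromy is finite. Li and Ruan \cite{LR1} have since proved finiteness for every weakly group-theoretical modular category. Neither work identifies the finite groups that occur. In genus two, Wright \cite{Wri} had obtained information on the kernel and image at level four by direct computation.

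Two things are needed to go from an abelianization to the group. The first is the set of relations between the monodromies of the different Prym varieties. Looijenga \cite{Loo} showed that their joint integral monodromy is arithmetic, whereas we need its exact image modulo a given integer. The second is the set of relative phases between the summands, which the projective Mumford--Welters connections do not see. These phases make the answer depend on the parity of $g$.

We treat $\SL_2$ at level four as the first member of the series $\Spin_N$ at level two. For a single curve, the duality between this series and Prym theta functions is due to Oxbury and Pauly--Ramanan \cite{Oxb,PR}. Mukhopadhyay and Zelaci \cite{MZ} related it to the conformal embedding $\mathfrak{so}_N\subset\mathfrak{sl}_N$. We take from \cite{BBMP,BBMP2} the use of equivariant conformal embeddings to compare connections, and from \cite{BNR,Bel} the use of theta groups. Sums over covers of the kind found below were predicted by orbifold conformal field theory \cite{DVVV}.

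\subsection{Statement of the main results}
We consider two cases, each with an associated prime $m$:
\[
\text{(I)}\quad (H,k)=(\Spin_N,2),\ N\geq3,\ m=2;\qquad\qquad
\text{(II)}\quad (H,k)=(\SL_3,3),\ m=3.
\]
Here $\VV(\Spin_3,2)$ means $\VV(\SL_2,4)$, and $\VV(\Spin_4,2)$ means $\VV(\SL_2,2)^{\otimes2}$. This is the natural range for the problem. Finite monodromy in all genera forces weak integrality \cite{LR2,ABCPT}, and the only other weakly integral models of simple groups are the simply laced ones at level one and those with Ising fusion rules (see the tables in \cite{GS}).

A class $\eta\in H^1(C,\Z/m)$ defines an \'etale cyclic cover $p:C_\eta\to C$. We attach to it a variety $P_\eta$, a line bundle $\NN_\eta$ and an automorphism $\sigma$ of order $m$.

In case (I), $P_0=\operatorname{Pic}^{g-1}(C)$ and $\NN_0=\Theta^N$. For $\eta\neq0$, the line bundles $L$ on $C_\eta$ with norm $\omega_C$ form two Prym torsors, distinguished by the parity of $h^0(L)$. We put $P_\eta=P^{\rm even}$ for $N$ odd and $P_\eta=P^{\rm even}\sqcup P^{\rm odd}$ for $N$ even. We put $\NN_\eta=\Xi^N$, where $\Xi$ is the Pfaffian line bundle of $p_*L$. The involution $\sigma$ is Serre duality.

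In case (II), let $Q$ be the $D_4$ lattice with an isometry $\sigma$ satisfying $1+\sigma+\sigma^2=0$, and let $Q_\eta$ be the associated local system. Then $P_\eta$ is the abelian variety of the Hodge structure $H^1(C,Q_\eta)/\text{torsion}$, polarized by the cup product. For $\eta\ne0$ it is isogenous to the square of the Prym variety of $C_\eta\to C$. As $1+\sigma$ is invertible, the polarization contains a unique line bundle $\NN_\eta$ fixed by $-\sigma$. In families this defines $\NN_\eta$ up to a line bundle from the base, which we fix in \S\ref{parity}.

We write $\pi$ for the family of the $P_\eta$. A subscript $+$ denotes the largest eigenspace of $\sigma$, taken on each component of $P_\eta$.

\begin{maintheorem}\label{A}
In cases {\rm(I)} and {\rm(II)} there is an isomorphism over $\mathcal M_g$
\[
\bigoplus_{\eta\in H^1(C,\Z/m)}(\pi_*\NN_\eta)_+^\vee\ \xrightarrow{\ \sim\ }\ \VV(H,k),
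\]
under which the Hitchin connection preserves each summand and induces on it the Mumford--Welters connection.
\end{maintheorem}

The sum stands for the direct image from the finite \'etale cover of $\mathcal M_g$ parametrizing pairs $(C,\eta)$. The case $N=3$ is the abelianization of \cite{BBMP}.

Let $\Gamma$ be the mapping class group and $\Gamma[m]$ the kernel of $\Gamma\to\Sp_{2g}(\F_m)$. Let $M\supset M[m]$ be their images under the projective monodromy of $\VV(H,k)$. Since $\Gamma$ permutes the summands of Theorem \ref{A} through its action on $\eta$, we have
\[
M/M[m]=\Sp_{2g}(\F_m).
\]
Our main results describe $M[m]$. We write $\PSp=\Sp/\{\pm1\}$.

\begin{maintheorem}\label{B}
In case {\rm(I)}, let $N'$ be the odd part of $N$. There is an exact sequence
\[
1\longrightarrow B\longrightarrow M[2]\longrightarrow
\PSp_{2g}(\Z/N')\times\PSp_{2g-2}(\Z/N')^{4^g-1},
\]
with $B$ a finite $2$-group. The last map is onto, unless $g=2$ and $3\mid N$, when its image has index $3^6$. For $N$ odd,
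\[
B\cong\begin{cases}
1&N\equiv1\bmod8,\\
(\Z/2)^{2g}&N\equiv5\bmod8,\\
(\Z/4)^{2g}\times(\Z/2)^{2g^2-g+1}&N\equiv3\bmod4,\ g\text{ odd},\\
(\Z/4)^{2g}\times(\Z/2)^{4^g-2g-1}&N\equiv3\bmod4,\ g\text{ even}.
\end{cases}
\]
\end{maintheorem}

We do not determine $B$ for even $N$.

\begin{maincorollary}
For $g\geq3$, the monodromy group of the $\SL_2$ Hitchin connection at level four has order
\[
2^{b}\,|\Sp_{2g}(\F_2)|\,|\PSp_{2g}(\F_3)|\,|\PSp_{2g-2}(\F_3)|^{4^g-1},
\qquad
b=\begin{cases}2g^2+3g+1&g\text{ odd},\\4^g+2g-1&g\text{ even}.\end{cases}
\]
For $g=2$ it has order $2^{59}\,3^{15}\,5^2$.
\end{maincorollary}

\begin{maintheorem}\label{C}
In case {\rm(II)}, put $\Pi=\Sp_{2g}(\F_2)\times\PSU_{2g-2}(2)^{(9^g-1)/2}$. For $g\geq3$ there is an exact sequence
\[
1\longrightarrow\Pi\longrightarrow M[3]\longrightarrow(\Z/3)^b\longrightarrow1,
\qquad
b=\begin{cases}g(2g+3)&g\equiv1\bmod3,\\ g(2g+1)&\text{otherwise}.\end{cases}
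\]
For $g=2$, the group $M[3]$ is the product of $(\Z/3)^{10}$ and a subgroup of index $2^{25}$ in $\Pi$.
\end{maintheorem}

\subsection{Organization}
In Section \ref{sec2} we split the Verlinde bundle into bundles of twisted conformal blocks. In Section \ref{sec3} we identify these with theta functions, which gives Theorem \ref{A}. Section \ref{sec4} computes the action of Dehn twists, and Section \ref{sec5} deduces Theorems \ref{B} and \ref{C}. We write $e(z)=\exp(2\pi iz)$.

\section{Decomposition by cyclic covers}\label{sec2}
\subsection{Conformal embeddings}
In case (I), let $G=\SL_N$ and let $\sigma$ be inverse transpose. In case (II), let $G=\Spin_8$ and let $\sigma$ be an automorphism of order three with fixed group $\PGL_3$. The eigenspaces $\fg_j$ of $\sigma$ satisfy $\fg_0=\fh:=\operatorname{Lie}H$. The space $\fg_1$ consists of traceless symmetric matrices, respectively ternary cubics, and it generates $\fg$.

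Let $A$ be the centre of $G$. We identify it with the discriminant group of the root lattice, and with the set of level one weights. In case (I), $A=\Z/N$ and $\sigma=-1$. In case (II), $A=\F_4$ and $\sigma$ is a primitive cube root of unity. The conformal weights $h_\mu$, $\mu\in A$, are $\mu(N-\mu)/2N$, respectively $0,\frac12,\frac12,\frac12$.

We use the following standard facts \cite{KW}. The embedding $\fh\subset\fg$ has index $k$ and is conformal, so the two Sugawara constructions agree on level one modules. The eigenspaces of $\sigma$ on the level one vacuum module $\HH$ of $\widehat\fg$ are irreducible $\widehat\fh$-modules. Their highest weights $\lambda_0=0,\dots,\lambda_{m-1}$ form a group of simple currents.

Call a level $k$ weight $\lambda$ of $\fh$ \emph{neutral} if it is a weight of $G^\sigma$, and \emph{charged} otherwise. Then $\sum_jS_{\lambda_j\lambda}/S_{0\lambda}$ equals $m$ or $0$ accordingly. The values of $S_{0\lambda}^{-2}$, with multiplicities in brackets, are
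\begin{equation}\label{table}
\begin{array}{l|l|l}
&\text{neutral}&\text{charged}\\\hline
\text{(I), $N$ odd}&4N\ [2],\quad N\ [(N-1)/2]&4\ [2]\\
\text{(I), $N$ even}&4N\ [4],\quad N\ [N/2-1]&8\ [4]\\
\text{(II)}&36\ [3],\quad 4\ [1]&9\ [6].
\end{array}
\end{equation}

\subsection{Twisted conformal blocks}
We work locally, with a family of curves over a smooth affine base $S$, a section $x$ with complement $U$, a formal coordinate $t$ at $x$, and a lift of $x$ to each $C_\eta$. Let $\fg_\eta(U)$ be the Lie algebra of equivariant maps $p^{-1}U\to\fg$. It contains $\fh(U)$ and acts on $\HH$ by Laurent expansion. Put
\[
V_\eta=(\HH/\fg_\eta(U)\HH)^\vee\ \subset\ W=(\HH/\fh(U)\HH)^\vee .
\]
Both are vector bundles on $S$ with an action of $\sigma$, and $W^\sigma=\VV(H,k)$. We write $V_\eta^+=V_\eta^\sigma$.

Lift a vector field $\partial$ on $S$ to a vector field $\tilde\partial=\partial+\ell(t)\partial_t$ on $U$. Adding the Sugawara operator of $\ell(t)\partial_t$ to $\partial$ gives an operator $D$ on $\HH\otimes\mathcal O_S$ with $[D,X]=\tilde\partial X$ for $X$ in the loop algebra. This operator defines both the connection on $W$ \cite{TUY} and the connection on each $V_\eta$ \cite{HK}. So each $V_\eta$ is a flat subbundle of $W$, and $\sigma$ is flat.

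Twisted conformal blocks can be defined with further marked points carrying weights. They form vector bundles over families of stable covers. At a node they split as the sum, over $\mu$, of the blocks of the normalization with weights $\mu$ and its dual at the two new points \cite[Theorems B and D]{HK}. Untwisted level one blocks in genus $h$ have rank $|A|^h$ if the weights add up to zero, and vanish otherwise.

\begin{lemma}\label{rank}
In genus $h\geq1$, for $\eta\neq0$ and weights with sum in $(1-\sigma)A$, the twisted level one blocks have rank $|A^\sigma|\,|A|^{h-1}$.
\end{lemma}
\begin{proof}
Pinch a simple closed curve Poincar\'e dual to $\eta$. The cover becomes trivial on the normalization, and the new weights are $\mu$ and $-\sigma^{\pm1}\mu$. The total weight vanishes for exactly $|A^\sigma|$ values of $\mu$.
\end{proof}

\subsection{The decomposition}
\begin{proposition}\label{decomp}
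We have $W=\bigoplus_\eta V_\eta$, and hence $\VV(H,k)=\bigoplus_\eta V_\eta^+$.
\end{proposition}
\begin{proof}
We work on a single curve. Suppose that $\sum\varphi_\eta=0$ with $\varphi_\eta\in V_\eta$. For $X\in\fg_1$ and $v\in\HH$, consider
\[
F_\eta=\sum_{n\in\Z}\varphi_\eta\big((X\otimes t^n)v\big)\,t^{-n-1}dt\ \in\ \C((t))\,dt .
\]
The $\fg_1$-part of $\fg_\eta(U)$ is $\fg_1\otimes H^0(U,L_\eta)$, where $L_\eta$ is the $m$-torsion line bundle given by $\eta$. So $F_\eta$ has zero residue pairing with $H^0(U,L_\eta)$. By Serre duality it is the expansion of a section of $\omega_C\otimes L_\eta^{-1}$ over $U$.

On the maximal abelian \'etale cover of exponent $m$, these sections become meromorphic one-forms that transform by distinct characters. Their sum is zero, so each is zero. Thus $\fg_1[t,t^{-1}]$ annihilates $\varphi_\eta$. This subspace generates the affine Lie algebra, including its central element, so $\varphi_\eta=0$.

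The sum is therefore direct. By the Verlinde formula and \eqref{table},
\[
\operatorname{rk}W=m\sum_{\lambda\text{ neutral}}S_{0\lambda}^{2-2g}
=|A|^g+(m^{2g}-1)\,|A^\sigma|\,|A|^{g-1},
\]
which equals $\sum\operatorname{rk}V_\eta$ by Lemma \ref{rank}.
\end{proof}

Being flat, the subbundles $V_\eta^+\subset\VV(H,k)$ do not depend on $x$ and $t$.

\section{Theta groups and abelianization}\label{sec3}
\subsection{The action of the centre}
Let $\mathcal G_\eta$ be the twist of $G$ by $\eta$, with centre $A_\eta$, and let $\Bun_\eta$ be its stack of torsors. Locally on $S$ every torsor is trivial over $U$, so the affine Grassmannian $\Gr$ of $G$ uniformizes $\Bun_\eta$ \cite[Theorem 4]{Hei}. The ample generator $\LL$ of $\operatorname{Pic}\Gr$ has $H^0(\Gr,\LL)=\HH^\vee$. By \cite{DH}, the map $\operatorname{Pic}\Bun_\eta\to\operatorname{Pic}\Gr$ is injective, $\LL$ descends because $V_\eta\neq0$, and $V_\eta=H^0(\Bun_\eta,\LL)$.

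The finite group $K_\eta=H^1(C,A_\eta)$ acts on $\Bun_\eta$ by twisting. It therefore acts projectively on $V_\eta$, by operators $u_\alpha$.

\begin{lemma}\label{flat}
The operators $u_\alpha$ preserve the projective connection on $V_\eta$.
\end{lemma}
\begin{proof}
Locally on $S$, the $\mathcal G_\eta$-torsor induced by $\alpha$ is trivial over $U$. So $\alpha|_U$ is the coboundary of a section $f$ of the adjoint group over $U$. As $\alpha$ is trivial on the formal disc, $f$ lifts to the loop group of $G$, and multiplication by this lift on $\Gr$ covers the action of $\alpha^{\pm1}$. By Faltings' lemma \cite[\S4]{LS}, the lift acts, locally on $S$, by an automorphism $u$ of $\HH\otimes\mathcal O_S$ that induces $\Ad f$ on the affine Lie algebra.

Put $Y=(\tilde\partial f)f^{-1}\in\fg_\eta(U)$ and $Z=uDu^{-1}-D+Y$. The operator $Z$ is $\mathcal O_S$-linear. The identity $\Ad f\circ\tilde\partial\circ\Ad f^{-1}=\tilde\partial-\operatorname{ad}Y$ shows that $[Z,X]$ is a scalar for all $X\in\widehat\fg$. Since $\widehat\fg$ is perfect, these scalars vanish, and $Z$ is a scalar by Schur's lemma. As $Y$ maps $\HH$ into $\fg_\eta(U)\HH$, the claim follows.
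\end{proof}

If a finite group acts projectively and irreducibly on a bundle, it preserves at most one projective connection, again by Schur's lemma. The Mumford--Welters connection is preserved by the theta group. So an isomorphism from a theta bundle, or its dual, onto a flat subbundle of $V_\eta$ is projectively flat as soon as it carries translations to operators $u_\alpha$.

\subsection{Spin groups}
\begin{proposition}\label{spin}
In case {\rm(I)} there is an isomorphism $(\pi_*\NN_\eta)^\vee\to V_\eta$. On the summand of each component of $P_\eta$ it is projectively flat and commutes with $\sigma$ up to a scalar. The action of $K_\eta$ on $V_\eta$ is irreducible.
\end{proposition}
\begin{proof}
Let $\eta\neq0$. A point of $\Bun_\eta$ gives a rank $N$ bundle $\EE$ on $C_\eta$, with a symmetric pairing between $\EE$ and its Galois conjugate. For $L\in P_\eta$, the bundle $p_*(\EE\otimes L)$ has a non-degenerate $\omega_C$-valued quadratic form. By \cite[\S7]{LS} it has a Pfaffian line bundle with a canonical section. These are functorial square roots of the determinant line bundle and its theta section.

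On $\Gr\times P_\eta$ the Pfaffian line bundle is $\LL\boxtimes\NN_\eta$. Indeed, it is $\Xi^N$ at the base point of $\Gr$, and its square has degree two along $\Gr$ because $\EE$ is modified at both points over $x$. The canonical section thus gives a morphism $(\pi_*\NN_\eta)^\vee\to V_\eta$.

Each $\alpha\in K_\eta$ defines an $N$-torsion line bundle $L_\alpha$ on $C_\eta$ of trivial norm. All such line bundles arise, by the Kummer sequence of the norm one torus. The quadratic bundle is unchanged by
\[
(\EE,L)\longmapsto(\EE\otimes L_\alpha,\,L\otimes L_\alpha^{-1}),
\]
and by Galois conjugation of both factors. So on each component our morphism intertwines, up to scalars, translations with the $u_\alpha$ and Serre duality with $\sigma$.

The morphism is non-zero on $P^{\rm even}$, as one sees by taking $\EE$ trivial and $h^0(L)=0$. For $N$ even some $L_\alpha$ exchanges the two components, so it is non-zero on $P^{\rm odd}$ too. Theta groups act irreducibly, so it is injective on each component. For $N$ odd we conclude by Lemma \ref{rank}.

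For $N$ even, conjugation by a reflection in $\mathrm O_N$ is an involution of $\HH$. It is one of the $u_\alpha$, with $f$ constant in the proof of Lemma \ref{flat}, and it commutes with $D$. It preserves the Pfaffian section, and acts by $(-1)^{h^0(L)}$ on the Pfaffian line of $(p_*L)^{\oplus N}$. So the two components map into its two different eigenspaces. By Lemma \ref{rank} they map onto these eigenspaces, which are flat. Since $K_\eta$ exchanges them, $V_\eta$ is irreducible.

For $\eta=0$ the argument given for odd $N$ applies, with the theta section of $\EE\otimes L$ on $C$ in place of the Pfaffian, as in \cite{BNR}.
\end{proof}

\subsection{Triality}
We need an elementary remark.

\begin{lemma}\label{unique}
Let $K$ be a finite abelian group with an automorphism $\sigma$ such that $1-\sigma$ is invertible. Consider two central extensions of $K$ by $\C^*$ with the same commutator pairing, each with a lift of $\sigma$ fixing $\C^*$. Exactly one isomorphism of extensions commutes with these lifts.
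\end{lemma}
\begin{proof}
The isomorphisms form a torsor under $\operatorname{Hom}(K,\C^*)$. On it $\sigma$ acts by an affine map whose linear part has no non-trivial fixed point.
\end{proof}

\begin{proposition}\label{triality}
In case {\rm(II)} there is a canonical flat isomorphism between the projective bundles of $(\pi_*\NN_\eta)^\vee$ and $V_\eta$, commuting with $K_\eta$ and $\sigma$.
\end{proposition}
\begin{proof}
By Poincar\'e duality, the dual of the lattice of $P_\eta$ is $H^1(C,Q^*_\eta)/\text{torsion}$. Consider the cohomology sequence of $0\to Q_\eta\to Q_\eta^*\to A_\eta\to0$. All torsion in the cohomology of $Q_\eta$ and $Q^*_\eta$ is $3$-primary, while $A$ is a $2$-group. So the kernel of the polarization is $K_\eta$, and its commutator pairing is the cup product, with values in $\pm1$. In particular $h^0(\NN_\eta)=|K_\eta|^{1/2}=\operatorname{rk}V_\eta$.

The commutator pairing of the $u_\alpha$ also takes values in $\pm1$, so it can be computed on $\LL^3$. This is the pull-back of the level one line bundle on $\Bun_G(C_\eta)$. For the latter the pairing is the cup product on $H^1(C_\eta,A)$, as one sees by restricting to $\operatorname{Jac}(C_\eta)\otimes Q$ (see \cite{Fal}). Its restriction to $K_\eta$ is the cube of the cup product on $C$. So the two pairings on $K_\eta$ agree.

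Lemma \ref{unique} now identifies the two theta groups canonically. By the rank count, both spaces are the irreducible representation of weight one. Flatness follows from Lemma \ref{flat}.
\end{proof}

\subsection{Parity}\label{parity}
Let a theta group with quotient $K$ act irreducibly on a space of dimension $d$. Suppose that an operator $y$ of finite order normalizes it and induces $s$ on $K$. Conjugation by $y$ permutes the lines $\C u_\alpha$, whose direct sum is the endomorphism algebra. Hence
\begin{equation}\label{trace}
|\tr y|^2\leq|K^s| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
Put $n=g$ if $\eta=0$ and $n=g-1$ otherwise. Each component of $P_\eta$ contributes a summand of rank $d=|A|^n$ to $V_\eta$. By \eqref{trace}, the $\sigma$-invariant part of this summand has rank at most
\[
(N^n+1)/2,\qquad (N^n+2^n)/2,\qquad (4^n+2)/3
\]
in the three rows of \eqref{table} respectively. In each row, these bounds add up over all $\eta$ and all components to $\sum_\lambda S_{0\lambda}^{2-2g}=\operatorname{rk}\VV(H,k)$. By Proposition \ref{decomp} they are all attained. So the invariant part is the largest eigenspace, and we may restrict Propositions \ref{spin} and \ref{triality} to it.

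In case (I), the resulting map to $\VV(H,k)$ is the Pfaffian pairing on $\Bun_H\times P_\eta$, which does not involve $x$ or $t$. In case (II), the resulting isomorphism of projective bundles is flat, hence independent of $x$ and $t$. It lifts to an isomorphism of vector bundles after tensoring $\NN_\eta$ with a line bundle from the base, and this fixes our normalization.
\end{proof}

\section{Dehn twists}\label{sec4}
\subsection{Eigenvalues}
Let $\Sigma$ be the surface underlying $C$, and put $E=H^1(\Sigma,\F_m)$. The mapping classes that fix a disc around $x$ act projectively on the fibre of $W$. They commute with $\sigma$ and permute the $V_\eta$. By Lemma \ref{flat} they conjugate the $u_\alpha$ according to their action on the groups $K_\eta$.

From now on $a$ is a non-separating simple closed curve, with Dehn twist $T_a$. We say that $\eta$ is \emph{dual} to $a$ if it is a non-zero multiple of the Poincar\'e dual of $a$. Put
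\[
\xi=e\big((N-1)/8\big)\ \text{ in case (I)},\qquad \xi=e(2/3)\ \text{ in case (II)}.
\]

\begin{lemma}\label{spectrum}
The monodromy of $T_a$ on $W$ has a semisimple lift $\widehat T_a$ with the following properties.
\begin{enumerate}
\item If $\eta(a)=0$ and $\eta$ is not dual to $a$, its eigenvalues on $V_\eta$ are the $e(h_\mu)$, with all $\mu\in A$ contributing equally often.
\item If $\eta$ is dual to $a$, its eigenvalues on $V_\eta$ are the $e(h_\mu)$ with $\mu\in A^\sigma$.
\item The operators $\widehat T_a^m|_{V_\eta}$ with $\eta(a)\neq0$ are conjugate to one another, and have $\xi$ as an eigenvalue.
\end{enumerate}
\end{lemma}
\begin{proof}
Pinch $a$, and let $q$ be the smoothing parameter. An $\fh$-block $\psi$ on the normalization, with weights $\lambda,\lambda^*$ over the node, is sewn to the series $\sum_{j\geq0}\psi(\,\cdot\otimes\gamma_j)\,q^{j+h_\lambda}$. Here $\gamma_j$ is the canonical tensor in degree $j$. By \cite[\S6]{TUY}, these series are flat for one lift of the connection, and they give a decomposition $W=\bigoplus W_\lambda$ with all $W_\lambda\neq0$. The monodromy $\widehat T_a$ acts on $W_\lambda$ by $e(h_\lambda)$.

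If $\eta(a)=0$, the cover is \'etale over the node. The same formula then sews twisted blocks with weights $\mu,-\mu$, and gives a basis of $V_\eta$ \cite[\S8]{HK}. Decompose the level one module of weight $\mu$ under $\widehat\fh$. As the two operators $L_0$ agree, the sewn series lies in the sum of those $W_\lambda$ for which $\lambda$ is neutral and $h_\lambda\equiv h_\mu\bmod\Z$. Now (1) and (2) follow from the untwisted ranks and from Lemma \ref{rank} and its proof.

It also follows that each charged $W_\lambda$ injects into $W/\bigoplus_{\eta(a)=0}V_\eta$. Take for $\lambda$ a spinor weight, with $h_\lambda=(N-1)/16$, or the first fundamental weight of $\mathfrak{sl}_3$, with $h_\lambda=2/9$. We see that $\xi$ is an eigenvalue of $\widehat T_a^m$ on some $V_\eta$ with $\eta(a)\ne0$.

The mapping classes preserving the unoriented curve $a$ act transitively on these $\eta$, since $m\leq3$. They commute with $\widehat T_a$ up to a scalar. That scalar is $1$, because by (1) the trace of $\widehat T_a$ on $V_0$ is a positive multiple of the non-zero Gauss sum $\sum_\mu e(h_\mu)$. This proves (3).
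\end{proof}

\subsection{Weil representations}\label{weil}
From here on, except in \S\ref{even}, we assume that $N$ is odd in case (I). Then $1-\sigma$ is invertible on $A$. Let $S_\eta$ be the group of automorphisms of $K_\eta$ that preserve $\sigma$ and the commutator pairing. With $n$ as before, $S_\eta=\Sp_{2n}(\Z/N)$ in case (I). In case (II) the pairing is the trace of a Hermitian form over $\F_4$, and $S_\eta=\mathrm U_{2n}(2)$.

By Lemma \ref{unique}, each $s\in S_\eta$ has a unique lift to the theta group that commutes with $\sigma$. The resulting projective action on $V_\eta$ lifts to the linear Weil representation $w_\eta$. We recall its properties.

In case (I), a transvection along a unimodular vector acts in the Schr\"odinger model as multiplication by $\zeta^{\mu^2}$. Here $\mu\in\Z/N$ is a coordinate and $\zeta$ is a primitive $N$-th root of unity. The element $-1$ acts on the even functions $V_\eta^+$ by $\varepsilon^n$, where $\varepsilon=(-1)^{(N-1)/2}$. See \cite{CMS}.

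In case (II), $\tr w_\eta(s)=(-2)^{\dim_{\F_4}\ker(s-1)}$ by \cite[Theorem 3.3 and Corollary 4.9.2]{Ger}. So the centre of $S_\eta$ acts trivially on $V_\eta^+$, and a transvection has the eigenvalues $1$ and $-1$ in proportion $1:3$.

Call a spectrum \emph{standard} if it is a multiple of the multiset $(\zeta^{\mu^2})_{\mu\in\Z/N}$ for some primitive $\zeta$, respectively of $(1,-1,-1,-1)$. In a standard spectrum the eigenvalue $1$ can be recognized from the multiplicities alone. In case (I) it is the only one whose multiplicity has minimal $2$-adic valuation, because of the symmetry $\mu\mapsto-\mu$. In case (II) it is the less frequent one. Therefore \emph{proportional operators with standard spectra are equal}.

\begin{lemma}\label{faithful}
If $w_\eta(s)$ is a scalar on $V_\eta^+$, then $s$ is a power of $\sigma$.
\end{lemma}
\begin{proof}
Put $d=\dim V_\eta$ and $k_j=|\ker(s\sigma^j-1)|^{1/2}\geq1$ for $j\in\Z/m$. The sum of these kernels is direct, so $\prod k_j\leq d$. By \eqref{trace},
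\[
d+m-1=m\dim V_\eta^+=\Big|\sum_j\tr\big(w_\eta(s)\sigma^j\big)\Big|\leq\sum_jk_j\leq\prod_jk_j+m-1 .
\]
The last inequality is strict if two of the $k_j$ exceed $1$. So some $k_j$ equals $d$.
\end{proof}

If $\eta(a)=0$, let $t_{a,\eta}\in S_\eta$ be the action of $T_a$ on $K_\eta$. By the Picard--Lefschetz formula it is the transvection along the class $v$ of $a$ in twisted homology. If $\eta$ is dual to $a$, the chain $\Sigma\setminus a$ shows that $(1-\sigma)v=0$, so $t_{a,\eta}=1$. Otherwise $a$ lies in a one-holed torus on which $\eta$ vanishes, so $v$ is unimodular.

If $\eta(a)\neq0$, we put $t_{a,\eta}=1$. In this case $T_a^m$ lifts to the twist about the connected curve $p^{-1}a$. The class of that curve is Galois invariant, so $T_a^m$ acts trivially on $K_\eta$.

\begin{proposition}\label{twist}
On $V_\eta$ we have $\widehat T_a=w_\eta(t_{a,\eta})$ if $\eta(a)=0$, and $\widehat T_a^m=\xi$ if $\eta(a)\neq0$.
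\end{proposition}
\begin{proof}
In each equation, both sides commute with $\sigma$ and induce the same map on $K_\eta$. By Lemma \ref{unique} they induce the same automorphism of the theta group, so they are proportional. Lemma \ref{spectrum} shows that the factor is $1$; in its first case this is because both spectra are standard.
\end{proof}

\section{The monodromy groups}\label{sec5}
\subsection{Relations between the Prym varieties}
Let $\TT_\eta\subset S_\eta$ be generated by the $t_{a,\eta}$. In case (II), the Frobenius of $\F_4$ identifies $K_\eta$ with $K_{-\eta}$, compatibly with mapping classes. We therefore take products over $E/\pm1$, and let $\TT\subset\prod\TT_\eta$ be generated by the elements $t_a=(t_{a,\eta})_\eta$.

For $\eta\neq0$ we will use a geometric symplectic basis $a_i,b_i$ such that $\eta(a_g)=1$ and $\eta$ vanishes on the other curves. The first $g-1$ handles then split $K_\eta$ into hyperbolic planes. Let $\beta=T_{a_g}T_{a'}^{-1}$, where $a_g$ and $a'$ cobound a subsurface containing just the first handle. Its lift to $C_\eta$ acts over the two sides of $a_g\cup a'$ by deck transformations that differ by a generator. So, up to a power of $\sigma$,
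\begin{equation}\label{bp}
\beta\text{ acts on $K_\eta$ by $\sigma^{\pm1}$ on the first plane and by $1$ on the others.}
\end{equation}

\begin{lemma}\label{factor}
In case {\rm(I)}, $\TT_\eta=\Sp_{2n}(\Z/N)$. In case {\rm(II)}, $\TT_0=\Sp_{2g}(\F_2)$, and $\TT_\eta=\SU_{2g-2}(2)$ for $\eta\neq0$.
\end{lemma}
\begin{proof}
Twists in the first $n$ handles generate $\Sp_{2n}(\Z/N)$, respectively $\Sp_{2n}(\F_2)$. As $\SU_2(2)=\Sp_2(\F_2)$, there remains case (II) with $\eta\neq0$ and $n\geq2$. The group $\SU_{2n}(2)$ is generated by transvections, one for each isotropic line \cite{Tay}. We show that they all lie in $\TT_\eta$.

An isotropic vector has the form $y+\sigma z$, with $y,z\in\F_2^{2n}$ orthogonal. If $y$ and $z$ are dependent, its line is defined over $\F_2$ and we are done. Otherwise $\Sp_{2n}(\F_2)$ moves it to $a_2+\sigma a_1$, by Witt's theorem. By \eqref{bp}, a power of $\beta$ moves the line of this vector to that of $a_1+a_2$. Since $\beta$ normalizes $\TT_\eta$, the claim follows.
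\end{proof}

Each $\TT_\eta$ is normally generated by any non-trivial $t_{a,\eta}$. These groups are perfect, with the following exceptions in genus two. The group $\SL_2(\Z/N)$ has abelianization $\Z/3$ if $3\mid N$. The groups $\Sp_4(\F_2)=\mathfrak S_6$ and $\SU_2(2)=\mathfrak S_3$ have abelianization $\Z/2$. All the abelianizations are cyclic, so the lower central series stop at the commutator subgroups $\TT'_\eta$.

\begin{proposition}\label{indep}
The group $\TT$ contains $\prod\TT_\eta'$. It equals $\prod\TT_\eta$, except that for $g=2$ it has index $3^6$ in case {\rm(I)} with $3\mid N$, and index $2^{25}$ in case {\rm(II)}.
\end{proposition}
\begin{proof}
Let $\eta'\neq0,\pm\eta$. There are $(m-1)m^{2g-2}$ or more classes $a\in H_1(\Sigma,\F_m)$ with $\eta(a)=0$ and $\eta'(a)\neq0$, and $\eta$ is dual to at most $m-1$ of them. So some $t_a$ is trivial at $\eta'$ and non-trivial at $\eta$. Hence the kernel of $\TT\to\TT_{\eta'}$ maps onto $\TT_\eta$.

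We now apply the usual commutator argument for subdirect products. Iterated commutators with one entry from each of these kernels are trivial at all $\eta'\ne0,\pm\eta$, and their $\eta$-components generate $\TT'_\eta$. For $\eta=0$ this gives $\TT_0'\subset\TT$. For $\eta\neq0$ their $0$-components lie in $\TT_0'$ and can be removed, so $\TT_\eta'\subset\TT$.

It remains to find the image of $\TT$ in the product of the abelianizations when $g=2$. Let $R$ be the matrix indexed by the points of $\mathbb P^3(\F_m)$, with entry $1$ at pairs of distinct orthogonal points and $0$ elsewhere.

In case (I) with $3\mid N$, the image is the row space of $R$ in $\F_3^{15}$. Let $J$ be the all-one matrix. Counting common neighbours gives $R^2=3I-2R+3J$, so $R$ is idempotent modulo $3$. Its eigenvalues are $6,1,-3$, with multiplicities $1,9,5$. So its rank modulo $3$ is $9$, and the index is $3^6$.

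In case (II), the image is the row space in $\F_2^{41}$ of $R$ with a column of ones appended. Modulo $2$, that column is the sum of the four columns of $R$ indexed by an isotropic line. The collinearity matrix $R$ of the symplectic quadrangle over $\F_3$ has $2$-rank $16$ \cite{BBW}. So the index is $2^{25}$.
\end{proof}

Let $\phi_a:E\to\C^*$ take the value $1$ where $\eta(a)=0$ and $\xi$ elsewhere. Let $\Phi$ be the group generated by the $\phi_a$. It acts on each $V_\eta^+$ by a scalar.

\begin{corollary}\label{gen}
The subgroup of $M$ generated by the $T_a^m$ is the image of $\Phi\times\TT$ in $\PGL(\bigoplus V_\eta^+)$.
\end{corollary}
\begin{proof}
By Proposition \ref{twist}, $\widehat T_a^m$ is the image of $(\phi_a,t_a^m)$. The order of $\phi_a$ is a power of $m$, and that of $t_a$ is prime to $m$. So $(\phi_a,1)$ and $(1,t_a)$ are powers of this element.
\end{proof}

\subsection{Spin groups in odd dimension}
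The $T_a^2$ generate $\Gamma[2]$ \cite[Proposition 2.1]{Hum}. For $g=2$ this follows from the Birman--Hilden presentation, in which killing the squares leaves $\mathfrak S_6$. So $M[2]$ is the image of $\Phi\times\TT$.

\begin{proof}[Proof of Theorem \ref{B} for $N$ odd]
Let $B\subset M[2]$ consist of the elements that are scalar on each $V_\eta^+$. By Proposition \ref{indep}, $\TT$ contains $\{\pm1\}^E$. By Lemma \ref{faithful}, the preimage of $B$ in $\Phi\times\TT$ is $\Phi\times\{\pm1\}^E$. Hence $M[2]/B=\TT/\{\pm1\}^E$, and Proposition \ref{indep} gives the exact sequence and the index.

We regard $B$ as a group of functions on $E$, normalized to be $1$ at $\eta=0$. It is generated by $\Phi$ and by the sign changes at those $\eta$ for which $\varepsilon^n=-1$.

If $N\equiv1\bmod4$ there are no sign changes, so $B=\Phi$. For $N\equiv1\bmod8$ we have $\xi=1$ and $\Phi=1$. For $N\equiv5\bmod8$ we have $\xi=-1$, and $\Phi$ is the character group of $E$.

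Let $N\equiv3\bmod4$, so that $\xi=\pm i$. In additive notation, $\Phi$ is the group of $\Z/4$-valued functions generated by the $\{0,1\}$-valued lifts of the linear forms. If $y_1,\dots,y_{2g}$ are the lifts of the coordinates, the lift of a sum of coordinates is
\[
\sum_{i\in I}y_i-2\sum_{i<j\in I}y_iy_j\pmod4 .
\]
So $\Phi\cong(\Z/4)^{2g}\times(\Z/2)^{g(2g-1)}$, with generators $y_i$ and $2y_iy_j$.

If $g$ is odd, the only sign change is at $\eta=0$. After normalization it is twice the indicator function of $E\setminus0$. That indicator is a Boolean polynomial of degree $2g>2$, so the sign change is not in $\Phi$ and contributes a further factor $\Z/2$.

If $g$ is even, the sign changes are those at all $\eta\neq0$. They generate all normalized functions with values in $2\Z/4$. Together with the $y_i$ they generate $(\Z/4)^{2g}\times(\Z/2)^{4^g-1-2g}$.
\end{proof}

\subsection{Spin groups in even dimension}\label{even}
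\begin{proof}[Proof of Theorem \ref{B} for $N$ even]
Write $K_\eta=K'\times K''$, with $K'$ a $2$-group and $K''$ of odd order. By Proposition \ref{spin}, $V_\eta=V'\otimes V''$ with irreducible factors. The definitions of \S\ref{weil}, Lemma \ref{faithful} and Proposition \ref{indep} apply to $K''$ and $V''$, with $N'$ in place of $N$. By Lemma \ref{unique} we can write
\[
\widehat T_a^2|_{V_\eta}=x_{a,\eta}\otimes w_\eta(t_{a,\eta}^2).
\]
Let $X$ be the group generated by the $x_a=(x_{a,\eta})_\eta$.

The group $K'$ has a natural filtration whose quotients are subquotients of $H^1(\Sigma,\F_2)$, and the $T_a^2$ act trivially on these quotients. So they act through a $2$-group on $K'$, and hence on its theta group. Thus the image of $X$ in each $\PGL(V')$ is a finite $2$-group, and $X$ is nilpotent.

For large $j$, the operators $\widehat T_a^{2^j}$ and $1\otimes w_\eta(t_{a,\eta}^{2^j})$ on $V_\eta$ are therefore proportional. By Lemma \ref{spectrum}, either both have standard spectrum for $N'$, or both are the identity. So they are equal, and the order of $x_a$ is a power of $2$. Being nilpotent and generated by such elements, $X$ is a $2$-group.

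As in Corollary \ref{gen}, $M[2]$ is the image of $X\times\TT$. The space $V_\eta^+$ contains $V'_+\otimes V''_+$, where $V''_+$ is the even part of $V''$ and $V'_+$ is the matching eigenspace of $\sigma$ in $V'$. The latter is stable under $X$, and it is non-zero because $2\dim V^+_\eta>\dim V_\eta$. By Lemma \ref{faithful}, the kernel of $X\times\TT\to M[2]$ thus lies in $X\times\{\pm1\}^E$.

Let $B$ be the image of $X\times\{\pm1\}^E$. Then $M[2]/B=\TT/\{\pm1\}^E$, which is given by Proposition \ref{indep}. Finally, $B$ has finite index in the finitely generated group $M$. So it is a finitely generated nilpotent $2$-group, hence finite.
\end{proof}

\subsection{The group $\SL_3$ at level three}
By Mennicke's theorem \cite{Men}, cubes of transvections generate the level three subgroup of $\Sp_{2g}(\Z)$. So $\Gamma[3]$ is generated by the $T_a^3$ and the Torelli group $\mathcal I$.

Put $H_1=H_1(\Sigma,\Z)$. For $g\geq3$ we use two theorems of Johnson \cite{Joh,FM}. First, bounding pair maps $T_aT_{a'}^{-1}$ generate $\mathcal I$. Second, the abelianization of $\mathcal I$ modulo $2$-torsion is
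\[
\Lambda^3H_1\Big/\Big(\sum_ia_i\wedge b_i\Big)\wedge H_1 .
\]
Here a bounding pair map that cuts off one handle, with symplectic basis $y,z$, has class $\pm y\wedge z\wedge a$.

\begin{proof}[Proof of Theorem \ref{C}]
We have $\phi_a(\eta)=\xi^{\eta(a)^2}$. So $\Phi$ is the group of quadratic forms on $E$, isomorphic to $(\Z/3)^{g(2g+1)}$. The group $\TT$ acts through $\Pi$. By Lemma \ref{faithful}, $\Phi\times\Pi$ acts projectively faithfully.

For $g=2$, the group $\mathcal I$ is normally generated by the separating twist $(T_{a_1}T_{b_1})^6$ \cite{FM}. This is trivial modulo the $T_a^3$, since the quotient of the three-strand braid group by the cubes of its generators is $\SL_2(\F_3)$. So $M[3]=\Phi\times\TT$, and we conclude by Proposition \ref{indep}.

Let $g\geq3$. Then $\Pi\subset M[3]$ by Corollary \ref{gen} and Proposition \ref{indep}. Lift the monodromy of $f\in\Gamma[3]$ so that it acts on $V_0^+$ through $w_0$. For $\eta\neq0$ it then acts on $V_\eta^+$ as $c_\eta w_\eta(s_\eta)$, with unique $c_\eta\in\C^*$ and $s_\eta\in\PU_{2g-2}(2)$. This defines homomorphisms
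\[
\chi_\eta:\Gamma[3]\longrightarrow\C^*\times\big(\PU_{2g-2}(2)/\PSU_{2g-2}(2)\big),\qquad f\longmapsto(c_\eta,[s_\eta]).
\]
The second factor is $\F_4^*$, through the determinant, if $3\mid g-1$, and is trivial otherwise. The family $\chi=(\chi_\eta)$ factors through $M[3]$, where its kernel is $\Pi$. It is $\Gamma$-equivariant, since the character formula determines $w_\eta$. We have $\chi(T_a^3)=(\phi_a,1)$, so it remains to compute $\chi(\mathcal I)$.

If $f=T_aT_{a'}^{-1}$ is a bounding pair map, then $\chi(f)^3=(\phi_a\phi_{a'}^{-1},1)=1$. So $\chi_\eta|_{\mathcal I}$ comes from a homomorphism on $\Lambda^3H_1$. By Proposition \ref{twist}, $\chi_\eta(f)=1$ whenever $\eta(a)=0$.

In the basis adapted to $\eta$, the homomorphism therefore kills $a_i\wedge b_i\wedge c$ for every basis vector $c\neq a_g$. Now take basis vectors $c,c',c''$ from three different handles, ordered so that $c''\neq a_g$, and let $c^*$ be the partner of $c$. Then it also kills
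\[
c\wedge c'\wedge c''=c\wedge(c^*+c')\wedge c''-c\wedge c^*\wedge c'' .
\]
The remaining basis elements are $a_i\wedge b_i\wedge a_g$ for $i<g$. By equivariance they have a common image $\gamma$, which is independent of $\eta$. Thus $\chi_\eta=\gamma^{\eta\circ\kappa}$ on $\Lambda^3H_1$, where $\kappa:\Lambda^3H_1\to H_1$ is the surjective contraction with the intersection form.

We have $\gamma^3=1$. We also have $\gamma^{g-1}=1$, because $\sum_ia_i\wedge b_i\wedge a_g$ is zero in Johnson's quotient. So $\chi(\mathcal I)=1$ unless $3\mid g-1$.

If $3\mid g-1$, then \eqref{bp} shows that $\beta$ has determinant $\sigma^{\pm2}\neq1$, so $\gamma\neq1$. In that case $\chi(\mathcal I)\cong H_1/3H_1$. It consists of odd functions of $\eta$, whereas $\Phi$ consists of even ones. So $\chi(\Gamma[3])\cong\Phi\times(\Z/3)^{2g}$.
\end{proof}

\subsection{Conclusions}
For $N=3$, Theorem \ref{B} gives $|B|=2^{2g^2+3g+1}$ for $g$ odd and $|B|=2^{4^g+2g-1}$ for $g$ even. This proves the Corollary for $g\geq3$. In genus two the monodromy group of $\VV(\SL_2,4)$ has order
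\[
2^{19}\cdot720\cdot25920\cdot12^{15}/3^6=2^{59}\,3^{15}\,5^2 .
\]

\end{document}
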